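\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\title{Sharp rates of support recovery for diffusion models\\ without the manifold hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a diffusion model whose score has any relative error below $100\%$ terminates on the support of the data. The data distribution is an arbitrary probability measure, and the noise level of the sampler is any positive number. In continuous time we find the optimal dimension-free mean square rate for all values of the parameters. For moderate errors we also prove a law of the iterated logarithm bound with a sharp constant that depends on neither the data nor the dimension. For geometric time steps with ratio $\alpha$, we improve the known rates $\alpha^{n/6}$ and $\alpha^{n/4}$ to the optimal rate $\alpha^{n/2}$. The proofs use entropy dissipation, Gaussian integration by parts and a hole-filling argument in time. They need no information about the cut-locus.
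\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main Results}

A diffusion model generates a sample by solving an SDE whose drift is a learned approximation to the score of the noised data. A poor approximation gives the sample the wrong law, but the sample may still be a legitimate data point. Alieva, Iyer, Novikov and Ryzhik~\cite{AINR} proved this for data on a compact manifold and a fixed relative score error. We remove the assumptions on the data, extend the result to the whole range of parameters, and determine the rates.

Let $\rho_0$ be any Borel probability measure on $\R^d$, with support $\cM$. For $\tau>0$, let $\rho_\tau$ be the density of $\rho_0*\mathcal N(0,2\tau I_d)$, and let $s_\tau=\nabla\log\rho_\tau$. The learned score is a Borel function $\hat s$ such that
\begin{equation}\label{e:error}
|\hat s_\tau(x)-s_\tau(x)|\le \delta|s_\tau(x)|+a\sqrt{d/\tau}\,,\qquad x\in\R^d,\quad 0<\tau\le T.
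\end{equation}
Here $T>0$, $\delta\in[0,1)$ and $a\ge0$ are arbitrary. The hypothesis in~\cite{AINR} is the case $a=0$. Taking $a>0$ allows errors at points where the true score vanishes. Given $\gamma>1$ and $x_0\in\R^d$, the sampler is
\begin{equation}\label{e:SDE}
d\hat X_t=\gamma\hat s_{T-t}(\hat X_t)\,dt+\sigma\,dB_t,\qquad \hat X_0=x_0,\qquad \sigma=\sqrt{2(\gamma-1)}.
\end{equation}
The drift grows at most linearly on compact subintervals of $[0,T)$ (see Section~\ref{s:distance}), so there is a unique strong solution on $[0,T)$ by~\cite{Ver}. Random initial points are handled by conditioning. The data and the initial point enter our moment bounds only through
\[
E_0=d-\log\int e^{-|x_0-y|^2/(4T)}\rho_0(dy)\le d+\frac1{4T}\int|x_0-y|^2\rho_0(dy),
\]
which is finite even if the right side is not.

We call $\rho_0$ \emph{regular} if $\cM$ is a compact $C^2$ submanifold without boundary, of dimension $m<d$, on which $\rho_0$ has a density bounded above and away from zero. This is the setting of~\cite{AINR}.

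\subsubsection{Support recovery in continuous time}

Write $\tau=T-t$ and
\[
\kappa=\gamma(1-\delta).
\]
For regular data, $a=0$, $\gamma\ge2$ and $\kappa>1$, Theorem~1.1 of~\cite{AINR} states that almost surely
\[
\limsup_{t\to T}\frac{\dist(\hat X_t,\cM)}{\sqrt{\tau|\log\tau|}}\le\sqrt{2((\gamma-1)d-m)}.
\]
To state our result, we single out the parameters satisfying
\begin{equation}\label{e:window}
(\gamma-1)(2-\delta)<\gamma\delta(1-\delta).
\end{equation}
This is a small window. It forces $\kappa<1$ and $\gamma<(1+\sqrt2)/2$, so it is absent for the usual choice $\gamma=2$. Define
\begin{equation}\label{e:kstar}
\kappa_*=\begin{cases}
\kappa&\text{if \eqref{e:window} fails},\\[1ex]
(\gamma-1)\dfrac{1+\sqrt{1-\gamma^2\delta^2}}{2\gamma-1-\sqrt{1-\gamma^2\delta^2}}&\text{if \eqref{e:window} holds}.
\end{cases}
\end{equation}
In the second case $\gamma\delta<1$ and $0<\kappa_*<\kappa$, as we check in Section~\ref{s:large}.

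\begin{theorem}\label{t:mean}
For every $\rho_0$, $\gamma>1$, $\delta\in[0,1)$ and $a\ge0$, the process $\hat X_t$ converges almost surely, as $t\to T$, to a point $\hat X_T\in\cM$. With $L=1+\log(T/\tau)$, we have for all $t<T$
\begin{equation}\label{e:mean}
\E\dist(\hat X_t,\cM)^2\le\E|\hat X_t-\hat X_T|^2\le CE_0
\begin{cases}
\tau&\text{if }\kappa>1,\\
\tau L(1+aL)&\text{if }\kappa=1,\\
T(\tau/T)^{\kappa_*}&\text{if }\kappa<1.
\end{cases}
\end{equation}
The constant $C$ depends only on $\gamma$, $\delta$ and $a$.
\end{theorem}

For $\gamma=2$, the admissible relative error thus rises from $50\%$ to anything below $100\%$. Nothing can hold at $\delta=1$, where $\hat s=0$ is allowed. The next theorem describes individual trajectories.

\begin{theorem}\label{t:as}
In the setting of Theorem~\ref{t:mean}, the following hold almost surely.
\begin{enumerate}
\item If $\kappa>1$, then
\begin{align}
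\limsup_{t\to T}\frac{\dist(\hat X_t,\cM)}{\sqrt{\tau\log|\log\tau|}}&\le2\sqrt{\frac{\gamma-1}{\kappa-1}}\,,\label{e:LIL}\\
\limsup_{t\to T}\Big(\frac{\tau}{\log|\log\tau|}\Big)^{1/2}|\gamma\hat s_\tau(\hat X_t)|&\le\gamma(1+\delta)\sqrt{\frac{\gamma-1}{\kappa-1}}\,.\label{e:velocity}
\end{align}
\item If $\kappa<1$, and either $(\gamma-1)(2-\delta)>\gamma\delta(1-\delta)$ or $\rho_0$ is regular, then $\dist(\hat X_t,\cM)=O(\tau^{\kappa/2})$ as $t\to T$.
\end{enumerate}
\end{theorem}

\subsubsection{Support recovery in discrete time}

Fix $\alpha\in(0,1)$, and put $\tau_n=T\alpha^n$ and $\Delta t_n=(1-\alpha)\tau_n$. With i.i.d.\ standard Gaussians $\xi_n$, the Euler--Maruyama scheme is
\begin{equation}\label{e:EM}
\hat X_{n+1}=\hat X_n+\gamma\hat s_{\tau_n}(\hat X_n)\Delta t_n+\sigma\sqrt{\Delta t_n}\,\xi_{n+1},\qquad\hat X_0=x_0.
\end{equation}
As in~\cite{AINR}, set
\[
\beta=1-\frac\gamma2(1-\alpha),\qquad\tilde\beta=|\beta|+\delta(1-\beta).
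\]
When $\gamma=2$ we have $\tilde\beta<1$ for every $\alpha$ and every $\delta<1$. For regular data on a $C^\infty$ manifold, $a=0$ and $\tilde\beta<1$, Theorem~3.1 of~\cite{AINR} gives the rate $\max\{\alpha^b,\tilde\beta\}^n$, with an extra factor $n$ if $\alpha^b=\tilde\beta$. This holds for $b<1/6$ in mean and for $b<1/4$ almost surely. We reach $b=1/2$ for all data.

\begin{theorem}\label{t:discrete}
Let $\rho_0$ be arbitrary, $\gamma>1$ and $\tilde\beta<1$. Then $\hat X_n$ converges almost surely to a point of $\cM$. Moreover, the distances $d_n=\dist(\hat X_n,\cM)$ obey the following bounds, with $C=C(\alpha,\gamma,\delta,a)$.
\begin{enumerate}
\item If $\tilde\beta<\sqrt\alpha$, then $\|d_n\|_{L^p}\le e^{Cp}\sqrt{TE_0}\,\alpha^{n/2}$ for all $p\ge2$. Almost surely,
\begin{equation}\label{e:lognormal}
d_n\le\sqrt{TE_0}\,\alpha^{n/2}e^{C\sqrt{\log n}}\quad\text{for all large }n.
\end{equation}
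If in addition $\rho_0$ is regular, then almost surely
\begin{equation}\label{e:dLIL}
\limsup_{n\to\infty}\frac{d_n}{\sqrt{T\alpha^n\log n}}\le2\sqrt{\frac{(\gamma-1)(1-\alpha)}{\alpha-\tilde\beta^2}}\,.
\end{equation}
\item If $\tilde\beta=\sqrt\alpha$, then $\|d_n\|_{L^2}\le C\sqrt{TE_0}\,(1+n)\alpha^{n/2}$.
\item If $\tilde\beta>\sqrt\alpha$, then $\|\sup_n\tilde\beta^{-n}d_n\|_{L^2}\le C\sqrt{TE_0}$.
\end{enumerate}
\end{theorem}

\subsubsection{Optimality of the rates}

For most parameters the worst data distribution is a point mass. Sections~\ref{s:delta} and~\ref{s:deltaDiscrete} show that a point mass attains the rates~\eqref{e:mean} outside the window~\eqref{e:window}, and the constants in~\eqref{e:LIL} and~\eqref{e:dLIL}. It also attains the three mean square rates of Theorem~\ref{t:discrete} (the second when $a>0$), and shows that $\tilde\beta<1$ is necessary.

Two of our bounds are slower than the rates for a point mass: the exponent $\kappa_*$ inside the window, and the factor $e^{C\sqrt{\log n}}$ in~\eqref{e:lognormal}. Both reflect a real effect of irregular supports.

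\begin{proposition}\label{p:sharp}
\begin{enumerate}
\item Assume~\eqref{e:window}, and take $a=0$ and $T=1$. Suppose that $\E\dist(\hat X_t,\cM)^2\le C_0E_0\tau^{\kappa^\sharp}$ for all $t<1$, with $C_0$ independent of $d$, $\rho_0$, $\hat s$ and $x_0$. Then $\kappa^\sharp\le\kappa_*$.
\item Let $\rho_0$ be the middle-thirds Cantor measure on $\R$, and take $\gamma=2$, $T=1$ and $\hat s=s$. For each $\alpha\in(0,1)$ there is $c>0$ such that, almost surely, $d_n\ge\alpha^{n/2}e^{c\sqrt{\log n}}$ infinitely often.
\end{enumerate}
\end{proposition}

\begin{remark}
The bound~\eqref{e:mean} is therefore optimal, among dimension-free bounds, for every $(\gamma,\delta,a)$. We do not determine the best exponent inside the window when $d$ is fixed, nor the exact almost sure rates when $\kappa=1$ or $\tilde\beta=\sqrt\alpha$. When $\tilde\beta=\sqrt\alpha$ and $a=0$, our mean square bound exceeds the rate for a point mass by a factor $\sqrt n$.
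\end{remark}

\subsection{Literature overview}

\subsubsection{Comparison to closely related work}

Pidstrigach~\cite{Pid} proved support recovery in continuous time under a Girsanov-type condition on the score error. De Bortoli~\cite{DB} gave Wasserstein bounds for singular data when the errors are small. Liu and Zuazua~\cite{LZ} studied concentration on the support by PDE and entropy methods. Convergence to the support is also known for flow matching under a positive reach assumption~\cite{WWMW}, and for guided samplers with exact scores and convex components~\cite{CWC}.

For finitely supported data, Liao~\cite{Liao} treats absolute score errors as large as $\tau^{-q}$ with $q<1$, and obtains the rate $O(\sqrt{\tau\log|\log\tau|})$ when $q\le1/2$. His constants depend on the number and separation of the atoms. Neither his error class nor~\eqref{e:error} contains the other.

The closest work is~\cite{AINR}, from which we take the model and the relative error hypothesis. Its continuous-time proof uses a negative power of $\rho_\tau$ as a Lyapunov function, together with the Li--Yau inequality. Its discrete-time proof rests on a semialgebraic estimate for neighborhoods of the cut-locus. The authors observe that their argument gives the rate $\alpha^{n/2}$ for iterates confined to a tubular neighborhood. Our treatment of regular data is a localization of this kind.

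\subsubsection{Origin of the methods}

We replace the distance to $\cM$ by a soft minimum, as do Permenter and Yuan~\cite{PY} in their study of deterministic samplers. The obstruction to its decay is the variance of the clean sample given the noisy one, which is large near the cut-locus. This variance is a divergence, so it can be integrated by parts.

In discrete time we integrate by parts against the last Gaussian increment. Zhao, Shi, Chen and Ni~\cite{ZSCN} use the same Stein identity to estimate the distance from a given point to the support. They also show that few-step samplers can stall between two atoms, which is the mechanism behind our Cantor example. In continuous time we integrate by parts against the law of the sampler, as in the bound on the score by the relative Fisher information in~\cite[Lemma~16]{CELSZ}.

These estimates control only time averages. We pass to bounds at a fixed time, without a logarithmic loss, by adapting Widman's hole-filling device~\cite{Wid} from elliptic regularity. Exponential moments then come from a change of drift, as in~\cite{Fol,BD}.

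\subsection*{Plan of this paper}

Section~\ref{s:distance} introduces the regularized distance. In Section~\ref{s:continuous} we deduce Theorems~\ref{t:mean} and~\ref{t:as} from two lemmas, whose proofs occupy Section~\ref{s:entropy}. Section~\ref{s:discrete} proves Theorem~\ref{t:discrete}, and Section~\ref{s:sharp} proves Proposition~\ref{p:sharp}.

The change of variables $(t,x)\mapsto(t/T,x/\sqrt T)$ preserves~\eqref{e:error} and $E_0$, so from now on $T=1$. We write $D=\gamma-1$. In moment bounds, the constants $C,c>0$ depend only on $\gamma,\delta,a,\alpha$ and on explicitly named auxiliary parameters. In asymptotic arguments and examples they may also depend on $d$, $\rho_0$ and $x_0$.

\section{A regularized distance to the support}\label{s:distance}

For $\tau>0$ and $x\in\R^d$ define
\[
h(\tau,x)=-\log\int e^{-|x-y|^2/(4\tau)}\rho_0(dy),\qquad
\mu_{\tau,x}(dy)=e^{h(\tau,x)-|x-y|^2/(4\tau)}\rho_0(dy).
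\]
Thus $\rho_\tau=(4\pi\tau)^{-d/2}e^{-h}$ and $E_0=d+h(1,x_0)$. Let $\zeta(\tau,x)$ be the mean of the probability measure $\mu_{\tau,x}$, and set
\[
\ell=\frac{x-\zeta}{2\sqrt\tau},\qquad v=\int\frac{|y-\zeta|^2}{4\tau}\,\mu_{\tau,x}(dy),\qquad U=|\ell|^2+v=\int\frac{|x-y|^2}{4\tau}\,\mu_{\tau,x}(dy).
\]
Differentiating under the integral sign gives
\begin{equation}\label{e:identities}
\sqrt\tau\,\nabla h=\ell=-\sqrt\tau\,s_\tau,\qquad-\tau\partial_\tau h=U,\qquad\tau\Delta h=\frac d2-v.
\end{equation}
The measure $\mu_{\tau,x}$ is carried by $\cM$, and its relative entropy with respect to $\rho_0$ is $h-U$. Hence
\begin{equation}\label{e:sandwich}
\frac{\dist(x,\cM)^2}{4\tau}\le U\le h.
\end{equation}
If $\rho_0(B(0,R))\ge1/2$, then $h\le\log2+(|x|+R)^2/(4\tau)$. So for $\tau$ bounded below, $\ell$ grows at most linearly in $x$ and $v$ at most quadratically. This justifies the uses of It\^o's formula and integration by parts below.

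\begin{lemma}\label{l:compare}
Let $h,\ell,v,U$ be evaluated at $(\tau,x)$. For all $\tau'>0$ and $x'\in\R^d$,
\begin{align}
h(\tau',x')&\le h-U+\frac\tau{\tau'}\Big(v+\Big|\ell+\frac{x'-x}{2\sqrt\tau}\Big|^2\Big)\label{e:compare}\\
&\le h-U+\frac\tau{\tau'}\Big(\sqrt U+\frac{|x'-x|}{2\sqrt\tau}\Big)^2.\label{e:compare2}
\end{align}
If $\tau'>\tau$, we have the Harnack inequality
\begin{equation}\label{e:harnack}
h(\tau',x')\le h+\frac{|x'-x|^2}{4(\tau'-\tau)}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Jensen's inequality to
\[
e^{h-h(\tau',x')}=\int\exp\Big(\frac{|x-y|^2}{4\tau}-\frac{|x'-y|^2}{4\tau'}\Big)\mu_{\tau,x}(dy).
\]
This gives~\eqref{e:compare}, and~\eqref{e:compare2} follows from $|\ell|\le\sqrt U$. Maximizing the right side of~\eqref{e:compare2} over $U\ge0$ gives~\eqref{e:harnack}.
\end{proof}

The next lemma is well known (see for instance~\cite{AINR}). We need it only for the two assertions about regular data.

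\begin{lemma}\label{l:tube}
If $\rho_0$ is regular, then $\cM$ has a bounded neighborhood $\cT$ on which the nearest point $x^*\in\cM$ is unique, $\dist(\cdot,\cM)^2$ is $C^2$ with bounded Hessian, and $|\zeta(\tau,x)-x^*|\le C\sqrt\tau$ for all $\tau\le1$.
\end{lemma}

\begin{proof}
In a thin tubular neighborhood, $x^*$ is a $C^1$ function of $x$, and the squared distance has gradient $2(x-x^*)$. Also $|(x-x^*)\cdot(y-x^*)|\le C|x-x^*||y-x^*|^2$ for $y\in\cM$. After shrinking the neighborhood,
\[
\tfrac12|y-x^*|^2\le|x-y|^2-|x-x^*|^2\le\tfrac32|y-x^*|^2,\qquad y\in\cM.
\]
Since $\rho_0(B(x^*,R))\asymp R^m$ for $R\le1$, we obtain $\int|y-x^*|\,\mu_{\tau,x}(dy)\le C\tau^{(m+1)/2}/\tau^{m/2}$.
\end{proof}

\section{Support recovery in continuous time}\label{s:continuous}

\subsection{Proof of Theorems~\ref{t:mean} and~\ref{t:as}}

We use the logarithmic time $r\ge0$, with $\tau=e^{-r}$ and $X_r=\hat X_{1-\tau}$. A subscript $r$ on $h,\ell,v,U$ means evaluation at $(e^{-r},X_r)$. For a Brownian motion $W$, equation~\eqref{e:SDE} becomes
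\begin{equation}\label{e:logSDE}
dX_r=\sqrt\tau\,(b_r\,dr+\sigma\,dW_r),\qquad b_r=-\gamma(\ell_r+e_r),\qquad|e_r|\le\delta|\ell_r|+a\sqrt d.
\end{equation}
By It\^o's formula and~\eqref{e:identities},
\begin{equation}\label{e:ito}
dh_r=\big(U_r+b_r\cdot\ell_r+D(\tfrac d2-v_r)\big)dr+\sigma\ell_r\cdot dW_r.
\end{equation}
The proofs have two ingredients, both established in Section~\ref{s:entropy}. The first controls $U_r$ in mean.

\begin{lemma}\label{l:mean}
For all $r\ge0$,
\[
\E U_r\le CE_0\begin{cases}1&\text{if }\kappa>1,\\(1+r)(1+a(1+r))&\text{if }\kappa=1,\\e^{(1-\kappa_*)r}&\text{if }\kappa<1.\end{cases}
\]
If $\kappa<1$ and $D(2-\delta)>\gamma\delta(1-\delta)$, then also $\int_0^\infty e^{-(1-\kappa)r}\E v_r\,dr<\infty$.
\end{lemma}

The second is an exponential moment bound with the optimal exponent. Given $\Lambda>1$, define
\[
\Gamma_r=h(\tau,X_r)-h(\Lambda\tau,X_r).
\]
By~\eqref{e:compare2}, we have $\Gamma_r\ge(1-1/\Lambda)U_r$.

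\begin{lemma}\label{l:exp}
Let $\kappa>1$, $\Lambda>1$ and $0<\theta<(\kappa-1)/D$. There are $C$ and $r_0$, depending only on $\gamma,\delta,a,\Lambda,\theta$, such that $\log\E e^{\theta\Gamma_r}\le CE_0$ for all $r\ge r_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:mean}]
We have $\E|b_r|^2\le C(\E U_r+d)$, so Lemma~\ref{l:mean} shows that $\int_0^\infty e^{-r/2}\|b_r\|_{L^2}\,dr$ is finite. Hence $X_r$ converges almost surely and in $L^2$ to a limit $X_\infty=\hat X_T$, and
\[
\|X_\infty-X_r\|_{L^2}\le\int_r^\infty e^{-p/2}\|b_p\|_{L^2}\,dp+\sigma\sqrt{d\,e^{-r}}.
\]
Inserting Lemma~\ref{l:mean} gives the second inequality in~\eqref{e:mean}. By~\eqref{e:sandwich}, $\E\dist(X_r,\cM)^2\le4e^{-r}\E U_r\to0$. Since $\cM$ is closed, $X_\infty\in\cM$ almost surely, and the first inequality follows.
\end{proof}

\begin{proof}[Proof of the first assertion in Theorem~\ref{t:as}]
By~\eqref{e:error}, \eqref{e:identities} and~\eqref{e:sandwich}, it is enough to show that almost surely
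\begin{equation}\label{e:LILU}
\limsup_{r\to\infty}\frac{U_r}{\log r}\le\frac D{\kappa-1}.
\end{equation}
Fix $\Lambda>2$ and $\eps\in(0,1)$. Put $r_i=i\eps$ and
\[
O_i=\tfrac12e^{r_i/2}\sup_{r_i\le r\le r_{i+1}}|X_r-X_{r_i}|.
\]
By~\eqref{e:logSDE},
\[
\frac{O_i^2}\eps\le Cd+\frac C\eps\int_{r_i}^{r_{i+1}}U_r\,dr+\frac C\eps\sup_{r_i\le r\le r_{i+1}}\Big|\int_{r_i}^re^{-(p-r_i)/2}dW_p\Big|^2.
\]
Apply Lemma~\ref{l:exp} and Jensen's inequality to the time integral, and the Gaussian maximal inequality to the last term. This shows that $\E\exp(cO_i^2/\eps)$ is bounded for large $i$, with $c$ independent of $\eps$. By the Borel--Cantelli lemma and Lemma~\ref{l:exp}, almost surely
\begin{equation}\label{e:BC}
\limsup_i\frac{O_i^2}{\log i}\le\frac\eps c,\qquad\limsup_i\frac{\Gamma_{r_i}}{\log i}\le\frac D{\kappa-1}.
\end{equation}
For $r\in[r_i,r_{i+1}]$, two applications of~\eqref{e:compare2} give
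\begin{align*}
h(\Lambda e^{-r_i},X_{r_i})&\le h_r-U_r+\tfrac2\Lambda(U_r+O_i^2),\\
h_r&\le h_{r_i}-U_{r_i}+e^\eps(\sqrt{U_{r_i}}+O_i)^2.
\end{align*}
Adding them, we find
\[
(1-\tfrac2\Lambda)U_r\le\Gamma_{r_i}+\big[e^\eps(\sqrt{U_{r_i}}+O_i)^2-U_{r_i}+O_i^2\big].
\]
By~\eqref{e:BC} and $U_{r_i}\le2\Gamma_{r_i}$, the bracket is eventually at most $C\sqrt\eps\log i$. Since $\log i\sim\log r$, letting $\eps\to0$ and $\Lambda\to\infty$ proves~\eqref{e:LILU}.
\end{proof}

\begin{proof}[Proof of the second assertion in Theorem~\ref{t:as}]
Suppose first that $D(2-\delta)>\gamma\delta(1-\delta)$. The drift in~\eqref{e:ito} is at most $(1-\kappa)h_r+v_r+C\sqrt{U_r}+C$. Therefore $e^{-(1-\kappa)r}h_r-A_r$ is a supermartingale, where
\[
A_r=\int_0^re^{-(1-\kappa)p}\big(v_p+C\sqrt{U_p}+C\big)dp.
\]
Lemma~\ref{l:mean} gives $\E A_\infty<\infty$. The supermartingale is bounded below by $-A_\infty$, so it converges. Thus $e^{-(1-\kappa)r}h_r$ is almost surely bounded, and~\eqref{e:sandwich} gives the claim.

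Now let $\rho_0$ be regular, and put $Y_r=e^{\kappa r}\dist(X_r,\cM)^2$. While $X_r\in\cT$, Lemma~\ref{l:tube} gives $\ell_r=(X_r-X_r^*)/(2\sqrt\tau)+O(1)$. By It\^o's formula the drift of $Y_r$ is then at most
\[
Ce^{-(1-\kappa)r/2}\sqrt{Y_r}+Ce^{-(1-\kappa)r}\le C_1e^{-(1-\kappa)r/2}(1+Y_r).
\]
Hence $(1+Y_r)\exp(-C_1\int_0^re^{-(1-\kappa)p/2}dp)$, started at an integer time $N$ and stopped on leaving $\cT$, is a nonnegative supermartingale. It is therefore almost surely bounded. By Theorem~\ref{t:mean}, the process stays in $\cT$ from some integer time on, so $Y_r$ is bounded.
\end{proof}

\subsection{The delta function example}\label{s:delta}

Let $\rho_0=\delta_0$, so that $s_\tau(x)=-x/(2\tau)$, and take $\hat s=(1-\delta)s$. For a Brownian motion $\tilde B$,
\[
\hat X_t=\tau^{\kappa/2}\Big(x_0+\tilde B\Big(2D\int_\tau^1p^{-\kappa}dp\Big)\Big).
\]
So $\E|\hat X_t|^2$ has order $\tau$, $\tau|\log\tau|$ or $\tau^\kappa$, according as $\kappa>1$, $\kappa=1$ or $\kappa<1$. For $\kappa>1$, the law of the iterated logarithm for $\tilde B$ gives equality in~\eqref{e:LIL}. For $\kappa<1$, the process $\tau^{-\kappa/2}\hat X_t$ has an almost surely nonzero limit. For $\kappa=1$, adding a fixed unit vector times $a\sqrt{d/\tau}$ to $\hat s$ shifts $\hat X_t$ by $\gamma a\sqrt{d\tau}\,|\log\tau|$. This accounts for the term $aL$ in~\eqref{e:mean}.

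\section{Convergence of the discrete algorithm}\label{s:discrete}

A subscript $n$ now means evaluation at $(\tau_n,\hat X_n)$, and $\E_n$ is expectation conditioned on $\xi_1,\dots,\xi_n$. Put
\[
\varrho=\frac{\tilde\beta}{\sqrt\alpha},\qquad\varsigma^2=\frac{D(1-\alpha)}{2\alpha},\qquad Z_n=\sqrt d+|\xi_{n+1}|.
\]
Write $\sqrt{\tau_n}\,\hat s_{\tau_n}(\hat X_n)=-(\ell_n+e_n)$, so that $|e_n|\le\delta|\ell_n|+a\sqrt d$. Then~\eqref{e:EM} reads
\begin{equation}\label{e:step}
\frac{\hat X_{n+1}-\zeta_n}{2\sqrt{\tau_{n+1}}}=m_n+\varsigma\xi_{n+1},\qquad m_n=\frac{\beta\ell_n-(1-\beta)e_n}{\sqrt\alpha},\qquad|m_n|\le\varrho|\ell_n|+C\sqrt d.
\end{equation}
From~\eqref{e:EM} and from~\eqref{e:compare}, respectively, we obtain
\begin{align}
|\hat X_{n+1}-\hat X_n|&\le C\sqrt{\tau_n}\,(\sqrt{U_n}+Z_n),\label{e:increment}\\
h_{n+1}&\le h_n-U_n+\frac{v_n}\alpha+(\varrho|\ell_n|+CZ_n)^2.\label{e:onestep}
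\end{align}
The troublesome term in~\eqref{e:onestep} is $v_n$, which can be as large as $U_n$. We first show that the noise makes it of lower order on average.

\subsection{The posterior variance along the iterates}

\begin{lemma}\label{l:variance}
We have $\E_nv_{n+1}\le C\sqrt{d(U_n+d)}$. Moreover, for $p\ge1$ and $\eps\in(0,1)$,
\[
\|v_{n+1}\|_{L^p}\le\eps\|U_n\|_{L^p}+(C/\eps)^{4p}\,pd.
\]
\end{lemma}

\begin{proof}
Apply~\eqref{e:compare2} with base point $(\tau_{n+1},\hat X_{n+1})$ and use~\eqref{e:increment}. This gives
\[
h_n\le h_{n+1}-\tfrac{1-\alpha}2U_{n+1}+C(U_n+Z_n^2).
\]
Adding~\eqref{e:onestep}, we find
\begin{equation}\label{e:growth}
U_{n+1}\le C(U_n+Z_n^2).
\end{equation}
Condition on $\xi_1,\dots,\xi_n$ and regard $\ell_{n+1}$ as a function of $\xi_{n+1}$. By~\eqref{e:identities} and~\eqref{e:step}, its divergence is $2\varsigma(d/2-v_{n+1})$. Gaussian integration by parts gives
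\[
\E_nv_{n+1}=\frac d2-\frac1{2\varsigma}\E_n[\xi_{n+1}\cdot\ell_{n+1}]\le\frac d2+\frac{\sqrt d}{2\varsigma}(\E_nU_{n+1})^{1/2}.
\]
Together with~\eqref{e:growth}, this proves the first bound.

Let $N=U_n+pd$. The conditional $L^1$ norm of $v_{n+1}$ is at most $CN(pd/N)^{1/2}$. By~\eqref{e:growth}, its conditional $L^{2p}$ norm is at most $CN$. H\"older's inequality therefore bounds its conditional $L^p$ norm by
\[
CN(pd/N)^{1/(4p-2)}.
\]
This is at most $\eps N$ if $N\ge(C/\eps)^{4p-2}pd$, and at most $C(C/\eps)^{4p-2}pd$ otherwise. Taking the $L^p$ norm proves the second bound.
\end{proof}

\subsection{Hole-filling}

Suppose that $\varrho<1$, and let $G_n=v_n+Z_n^2$. Then~\eqref{e:onestep} implies
\begin{equation}\label{e:dissipate}
h_{n+1}\le h_n-cU_n+CG_n.
\end{equation}
Typically $h_n$ grows linearly in $n$, so summing~\eqref{e:dissipate} from time zero is wasteful. Instead we use the Harnack inequality to compare $h$ at two late times.

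\begin{lemma}\label{l:hole}
If $\varrho<1$, there is $\omega\in(0,1)$, depending only on $\alpha,\gamma,\delta,a$, such that
\[
U_n\le C\omega^nh_0+C\sum_{k=0}^n\omega^{n-k}G_k.
\]
\end{lemma}

\begin{proof}
For $1\le i\le n$, inequalities~\eqref{e:harnack} and~\eqref{e:increment} and Cauchy--Schwarz give
\[
h_i-h_{n+1}\le\frac{|\hat X_{n+1}-\hat X_i|^2}{4(1-\alpha)\tau_i}\le C\sum_{k=i}^n\alpha^{(k-i)/2}(U_k+Z_k^2).
\]
Summing~\eqref{e:dissipate} from $i$ to $n$, we deduce that
\[
\sum_{k=i}^nU_k\le C_1\sum_{k=i}^n\alpha^{(k-i)/2}U_k+C\sum_{k=i}^nG_k,\qquad1\le i\le n.
\]
For $i=0$ we use $h_{n+1}\ge0$ instead, which gives $\sum_0^nU_k\le Ch_0+C\sum_0^nG_k$. Multiply the $i$th inequality by $\pi_i$, where $\pi_0=\omega^n$ and $\pi_i=(1-\omega)\omega^{n-i}$ for $i\ge1$, and add. Since $\sum_{i\le k}\pi_i=\omega^{n-k}$, the result is
\[
\sum_{k=0}^n\omega^{n-k}U_k\le\frac{C_1(1-\omega)}{1-\sqrt\alpha}\sum_{k=0}^n\omega^{n-k}U_k+C\omega^nh_0+C\sum_{k=0}^n\omega^{n-k}G_k.
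\]
For $\omega$ close to $1$, the first term on the right is absorbed by the left side.
\end{proof}

\subsection{Proof of Theorem~\ref{t:discrete}}

\emph{Case 1: $\varrho<1$.} Let $u_n=\|U_n\|_{L^p}$. Lemmas~\ref{l:variance} and~\ref{l:hole}, with $v_0\le h_0$, give
\[
u_n\le C\omega^nh_0+C(C/\eps)^{4p}pd+C\eps\sum_{k=1}^n\omega^{n-k}u_{k-1},
\]
where $C$ does not depend on $p$ or $\eps$. Fix $\eps$ so that $C\eps\,\omega^{-1/2}(1-\sqrt\omega)^{-1}\le1/2$. Induction on $n$ then yields
\begin{equation}\label{e:Up}
\|U_n\|_{L^p}\le C\omega^{n/2}h_0+e^{Cp}d,\qquad p\ge1.
\end{equation}
Since $d_n^2\le4\alpha^nU_n$, this is the $L^p$ bound. Markov's inequality with $p=\sqrt{\log n}$ shows that $\P(U_n>E_0e^{C\sqrt{\log n}})\le n^{-2}$ for $n\ge3$ and a large enough $C$. The Borel--Cantelli lemma gives~\eqref{e:lognormal}.

Now let $\rho_0$ be regular, and put $L_n=d_n/(2\sqrt{\tau_n})$. If $\hat X_n\in\cT$, then $d_{n+1}\le|\hat X_{n+1}-\hat X_n^*|$, so Lemma~\ref{l:tube} and~\eqref{e:step} give
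\[
L_{n+1}\le|m_n'+\varsigma\xi_{n+1}|,\qquad|m'_n|\le\varrho L_n+C,
\]
with $m_n'$ determined at time $n$. For $0<\theta<(1-\varrho^2)/(2\varsigma^2)$, a Gaussian integral shows that on this event
\[
\E_ne^{\theta L_{n+1}^2}\le C\exp\frac{\theta(\varrho L_n+C)^2}{1-2\theta\varsigma^2}\le\tfrac12e^{\theta L_n^2}+C.
\]
So for each $N$, the quantity $\E[e^{\theta L_n^2};\hat X_N,\dots,\hat X_{n-1}\in\cT]$ is bounded in $n>N$. By~\eqref{e:lognormal}, the iterates eventually stay in $\cT$. The Borel--Cantelli lemma gives $\limsup L_n^2/\log n\le2\varsigma^2/(1-\varrho^2)$, which is~\eqref{e:dLIL}.

\medskip
\emph{Case 2: $\varrho\ge1$.} By~\eqref{e:onestep} and $|\ell_n|^2\le h_n$,
\[
h_{n+1}\le\varrho^2h_n+R_n,\qquad R_n=C(\sqrt{h_n}Z_n+Z_n^2+v_n).
\]
Thus $h_n+d\le\varrho^{2n}Y_n$, where $Y_n=E_0+\sum_{k<n}\varrho^{-2k}R_k$ is increasing. Let $y_n=\E Y_n$. Then $y_1\le CE_0$, and Lemma~\ref{l:variance} gives $\E R_n\le C\varrho^n\sqrt{dy_n}$ for $n\ge1$. It follows that
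\[
\sqrt{y_{n+1}}\le\sqrt{y_n}+C\varrho^{-n}\sqrt d.
\]
Hence $y_n\le CE_0(1+n)^2$ if $\varrho=1$, and $\sup_ny_n\le CE_0$ if $\varrho>1$. Since $d_n^2\le4\tilde\beta^{2n}Y_n$, the second and third assertions follow.

\medskip
In both cases $\tau_n\E U_n$ decays geometrically. By~\eqref{e:increment} the iterates converge almost surely, and by~\eqref{e:sandwich} the limit lies in $\cM$.\qed

\subsection{The delta function example}\label{s:deltaDiscrete}

Let $\rho_0=\delta_0$. Take $\hat s=(1-\delta)s$ if $\beta\ge0$, and $\hat s=(1+\delta)s$ if $\beta<0$. Then $Y_n=\hat X_n/(2\sqrt{\tau_n})$ satisfies
\[
Y_{n+1}=\pm\varrho Y_n+\varsigma\xi_{n+1},
\]
where $\pm$ is the sign of $\beta$.

If $\varrho>1$, then $(\pm\tilde\beta)^{-n}\hat X_n$ has a nondegenerate Gaussian limit. This gives the rate $\tilde\beta^n$, and shows that convergence to $0$ fails when $\tilde\beta\ge1$. If $\varrho=1$, then $Y_n$ has size $\sqrt n$. Adding a fixed unit vector times $(\pm1)^na\sqrt{d/\tau_n}$ to $\hat s$ raises this to $n$ when $a>0$.

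If $\varrho<1$, the variance of each coordinate of $Y_n$ tends to $\varsigma^2/(1-\varrho^2)$. For fixed $i$, the vectors $Y_{n+i}-(\pm\varrho)^iY_n$ with $n\in i\mathbb N$ are i.i.d.\ centered Gaussians. Therefore
\[
(1+\varrho^i)\limsup_n\frac{|Y_n|}{\sqrt{2\log n}}\ge\varsigma\Big(\frac{1-\varrho^{2i}}{1-\varrho^2}\Big)^{1/2}.
\]
Letting $i\to\infty$ gives equality in~\eqref{e:dLIL}.

\section{Entropy estimates: the proofs of Lemmas~\ref{l:mean} and~\ref{l:exp}}\label{s:entropy}

We may assume that $\delta>0$. Indeed, if $\delta=0$ then $\kappa>1$, and we can increase $\delta$ slightly while keeping $\theta<(\kappa-1)/D$.

\subsection{A dissipation inequality}

To reach exponential moments, we work under a more general measure. Let $\Q$ have a density with respect to $\P$ that is bounded above and away from zero, and depends only on $W$ up to some finite time. Let $K$ be the relative entropy of $\Q$ with respect to $\P$. By martingale representation and Girsanov's theorem, \eqref{e:logSDE} and~\eqref{e:ito} hold under $\Q$ with a new Brownian motion and with
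\[
b_r=-\gamma(\ell_r+e_r)+w_r,\qquad K=\int_0^\infty k(r)\,dr,\qquad k(r)=\frac{\E_\Q|w_r|^2}{4D},
\]
for some progressively measurable $w$. Set
\[
S=\E_\Q|\ell_r|^2,\qquad V=\E_\Q v_r,\qquad u=S+V=\E_\Q U_r.
\]
Then $\E_\Q|b_r|^2\le C(u+d+k)$. From~\eqref{e:ito}, \eqref{e:sandwich} and Gronwall's lemma we get
\begin{equation}\label{e:short}
u(r)\le\E_\Q h_r\le Ce^{Cr}(E_0+K).
\end{equation}
From~\eqref{e:logSDE} and Cauchy--Schwarz we get, for $0\le p\le r$,
\begin{equation}\label{e:Delta}
\Delta(p,r):=e^p\,\E_\Q|X_r-X_p|^2\le Cd+C\int_p^re^{-(p'-p)/2}(u+k)\,dp'.
\end{equation}

The following entropy identity is classical (see~\cite{Fol}). We include a proof because the drift is not smooth.

\begin{lemma}\label{l:entropy}
Under $\Q$, for $r>0$ the variable $X_r$ has a density $q_r$ with finite entropy $\Ent(r)=\int q_r\log q_r$, and $\Ent(1)\le C(E_0+K)$. For almost every $r$, the density $q_r$ has finite Fisher information. With $g_r=\sqrt\tau\,\nabla\log q_r(X_r)$, the function $F(r)=\E_\Q|g_r|^2$ is locally integrable on $(0,\infty)$, the function $\Ent$ is locally absolutely continuous there, and
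\begin{equation}\label{e:entropy}
\Ent'=\E_\Q[b_r\cdot g_r]-DF.
\end{equation}
\end{lemma}

\begin{proof}
By Girsanov's theorem, the relative entropy of the law of $X_r$ with respect to $\mathcal N(x_0,\sigma^2(1-e^{-r})I_d)$ is at most $(4D)^{-1}\int_0^r\E_\Q|b_p|^2dp$. Hence the density exists and $\Ent(r)<\infty$. With~\eqref{e:short} we also get the bound on $\Ent(1)$. The second moment is finite, so $\Ent(r)>-\infty$.

Let $X^\eps_r=X_r+\sqrt\eps\,\xi$ with an independent standard Gaussian $\xi$, and define $q^\eps,g^\eps,F^\eps,\Ent^\eps$ accordingly. The density $q^\eps$ is smooth and positive. If $\phi_\eps$ is the density of $\sqrt\eps\,\xi$, It\^o's formula gives
\[
\partial_rq_r^\eps(x)=-\sqrt\tau\,\nabla\cdot\E_\Q[b_r\phi_\eps(x-X_r)]+D\tau\Delta q_r^\eps(x).
\]
Multiplying by $\log q^\eps$ and integrating by parts gives~\eqref{e:entropy} for $X^\eps$.

By convexity and lower semicontinuity, $\Ent^\eps\to\Ent$ as $\eps\downarrow0$, and $F^\eps$ increases to $\tau$ times the Fisher information of $q_r$. The inequality $(\Ent^\eps)'\le\E_\Q|b_r|^2/(2D)-DF^\eps/2$ then shows that this limit is locally integrable. Finally, $g_r^\eps=\E_\Q[g_r\mid X_r^\eps]$, so $\E_\Q|g_r-g_r^\eps|^2=F-F^\eps\to0$. We may therefore pass to the limit in the integrated identity.
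\end{proof}

By~\eqref{e:identities} and integration by parts,
\begin{equation}\label{e:G}
G:=\E_\Q[g_r\cdot\ell_r]=-\tau\,\E_\Q\Delta h(\tau,X_r)=V-\frac d2.
\end{equation}
This identity takes the place of Lemma~\ref{l:variance}. For $\lambda>0$, define
\[
\Psi_\lambda=\E_\Q h_r+\lambda\Ent(r),\qquad I_\lambda=\E_\Q|\ell_r+\lambda g_r|^2=S+2\lambda G+\lambda^2F.
\]
Combining~\eqref{e:ito}, \eqref{e:entropy} and~\eqref{e:G}, we obtain
\[
\Psi_\lambda'=S+(1-D)G+\tfrac d2-\lambda DF+\E_\Q[b_r\cdot(\ell_r+\lambda g_r)].
\]
For $j\in(0,\delta]$ we estimate the score error by
\[
-\E_\Q[e_r\cdot(\ell_r+\lambda g_r)]\le\frac{(\delta\sqrt S+a\sqrt d)^2}{2j}+\frac j2I_\lambda.
\]
With $\kappa_j=\gamma-\frac\gamma2(j+\delta^2/j)$, so that $\kappa_\delta=\kappa$, this gives
\begin{equation}\label{e:master}
\begin{aligned}
\Psi_\lambda'\le{}&(1-\kappa_j)S+\big(1-D-\gamma\lambda(1-j)\big)G-\lambda\Big(D-\frac{\gamma j\lambda}2\Big)F\\
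&+\sqrt{4DkI_\lambda}+C(a\sqrt{du}+d).
\end{aligned}
\end{equation}
Below, $j$ and $\lambda$ will depend only on $\gamma$ and $\delta$.

\subsection{Moderate errors: the proof of Lemma~\ref{l:exp}}

\emph{Step 1: Dissipation.} Take $\lambda=1$ and $j=\delta$, and write $\Psi=\Psi_1$ and $\cD=u+F$. Since $D=\kappa-1+\gamma\delta$, the first three terms on the right of~\eqref{e:master} equal
\[
-(\kappa-1)I_1-\gamma\delta(G+F/2)\le-(\kappa-1)I_1+\gamma\delta d/2.
\]
By~\eqref{e:G} we also have $I_1\ge\cD-d$. Fix $\theta_1$ with $\theta<\theta_1<(\kappa-1)/D$, and use $\sqrt{4DkI_1}\le D\theta_1I_1+k/\theta_1$. Absorbing the term $a\sqrt{du}$, we obtain
\begin{equation}\label{e:diss}
\Psi'\le-c_0\cD+\frac k{\theta_1}+Cd,\qquad c_0=\frac{\kappa-1-D\theta_1}2>0.
\end{equation}
The quantity $\Psi(r)+\frac d2\log(4\pi\tau)$ is the relative entropy of $q_r$ with respect to $\rho_\tau$, so $\Psi\ge-Cd$. Also $\Psi(1)\le C(E_0+K)$ by~\eqref{e:short} and Lemma~\ref{l:entropy}. Hence
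\begin{equation}\label{e:apriori}
\int_1^r\cD\le C(E_0r+K),\qquad r\ge1.
\end{equation}

\emph{Step 2: Comparison of two times.} Let $J=\log(2\Lambda)$ and $1\le p\le r-J$. The Harnack inequality~\eqref{e:harnack}, with base point $(\Lambda e^{-r},X_r)$, gives
\[
\E_\Q h_p\le\E_\Q h_r-\E_\Q\Gamma_r+\tfrac12\Delta(p,r).
\]
For the entropy we use the HWI inequality for Lebesgue measure (\cite{OV}; see also~\cite[Chapter~10]{AGS}). It states that probability densities $q,\tilde q$ on $\R^d$ with finite second moments satisfy
\[
\int q\log q\le\int\tilde q\log\tilde q+\Big(\int\frac{|\nabla q|^2}q\Big)^{1/2}W_2(q,\tilde q).
\]
Thus $\Ent(p)\le\Ent(r)+\sqrt{F(p)\Delta(p,r)}$. Adding the two bounds, we find
\[
\E_\Q\Gamma_r\le\Psi(r)-\Psi(p)+F(p)+\Delta(p,r).
\]
By~\eqref{e:diss} and~\eqref{e:Delta}, for almost every $p\in[1,r-J]$,
\begin{equation}\label{e:twotimes}
\E_\Q\Gamma_r+c_0\int_p^r\cD\le\frac K{\theta_1}+Cd(r-p)+\cD(p)+C\int_p^re^{-(p'-p)/2}(\cD+k)\,dp'.
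\end{equation}

\emph{Step 3: Hole-filling.} For small $\eta>0$, let $\pi$ be the probability density on $[1,r-J]$ proportional to $e^{\eta p}$, extended by zero. Let $\Pi(p)=\int_1^p\pi$. Then
\[
\pi(p)\le\eta\Pi(p)+\pi(1),\qquad\int(r-p)\pi(p)\,dp\le J+\frac1\eta.
\]
Average~\eqref{e:twotimes} against $\pi$. Since $\Pi$ is nondecreasing, Fubini's theorem gives
\[
\E_\Q\Gamma_r+c_0\int_1^r\Pi\cD\le\frac K{\theta_1}+Cd\Big(J+\frac1\eta\Big)+C_1\int_1^r\big(\eta\Pi+\pi(1)\big)(\cD+k),
\]
with $C_1$ independent of $\eta$. Fix $\eta$ so that $C_1\eta\le c_0$ and $1/\theta_1+C_1\eta<1/\theta$. The terms containing $\Pi\cD$ can then be dropped. For large $r$ we have $\pi(1)\le Ce^{-\eta r}$, so~\eqref{e:apriori} gives
\[
\E_\Q\Gamma_r\le\Big(\frac1{\theta_1}+C_1\eta+Ce^{-\eta r}\Big)K+CE_0.
\]
Consequently there is $r_0$, independent of $\Q$, such that
\begin{equation}\label{e:variational}
\theta\,\E_\Q\Gamma_r\le K+CE_0,\qquad r\ge r_0.
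\end{equation}

\emph{Step 4: Choice of the measure.} Fix $r\ge r_0$ and $N>0$, and let $d\Q/d\P$ be proportional to $\exp(\theta\min\{\Gamma_r,N\})$. By the definition of $K$ and by~\eqref{e:variational},
\[
\log\E e^{\theta\min\{\Gamma_r,N\}}=\theta\,\E_\Q\min\{\Gamma_r,N\}-K\le CE_0.
\]
Letting $N\to\infty$ finishes the proof.\qed

\subsection{The proof of Lemma~\ref{l:mean}}\label{s:large}

Here $\Q=\P$, so $k=0$. For bounded $r$ the estimate follows from~\eqref{e:short}. If $\kappa>1$, the estimate for large $r$ follows from Lemma~\ref{l:exp} with $\Lambda=2$ and Jensen's inequality. So assume that $\kappa\le1$.

Take $\lambda=2D/(\gamma j)$, which removes $F$ from~\eqref{e:master}, and write $\Psi=\Psi_\lambda$. With $\kappa'_j=D(2-j)/j$, we get
\[
\Psi'\le(1-\kappa_j)S+(1-\kappa_j')V+C(a\sqrt{du}+d).
\]
To choose $j$, note that
\begin{equation}\label{e:quadratic}
2j(\kappa_j'-\kappa_j)=\gamma j^2-2(2\gamma-1)j+4D+\gamma\delta^2.
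\end{equation}
This quadratic is positive at $j=0$, and it is negative at $j=\delta$ exactly when~\eqref{e:window} holds. Outside the window we take $j=\delta$. Inside the window the discriminant $4(1-\gamma^2\delta^2)$ must be positive, and we take the smaller root,
\begin{equation}\label{e:j}
j=\frac{2\gamma-1-\sqrt{1-\gamma^2\delta^2}}\gamma\in(0,\delta).
\end{equation}
For this root $\kappa_j=\kappa_j'=\kappa_*$. This number is positive, and it is smaller than $\kappa$ because $j+\delta^2/j>2\delta$. In both cases $\kappa_j=\kappa_*\le\kappa_j'$, and
\begin{equation}\label{e:large}
\Psi'\le(1-\kappa_*)u-(\kappa_j'-\kappa_*)V+C(a\sqrt{du}+d).
\end{equation}

Let $y(r)=\int_0^ru$ and $r\ge1$. The relative entropy of $q_r$ with respect to $\mathcal N(x_0,e^rI_d)$ is nonnegative. Together with~\eqref{e:Delta}, this gives
\[
-\Ent(r)\le\tfrac d2\log(2\pi e^r)+\tfrac12e^{-r}\E|X_r-x_0|^2\le C(dr+e^{-r}y).
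\]
Therefore
\begin{equation}\label{e:uPsi}
u\le\Psi+C(dr+e^{-r}y).
\end{equation}
Both $\Psi(1)$ and $y(1)$ are at most $CE_0$. Integrating~\eqref{e:large}, and using $\int_1^r\sqrt u\le\sqrt{ry}$, we arrive at
\begin{equation}\label{e:gronwall}
u=y'\le(1-\kappa_*+Ce^{-r})y+Ca\sqrt{d\,r\,y}+CE_0r.
\end{equation}
If $\kappa<1$, bound the middle term by $y/r^2+Cdr^3$. Gronwall's lemma gives $y\le CE_0e^{(1-\kappa_*)r}$. If $\kappa=1$, bound it by $y/r+Ca^2dr^2$, which gives $y\le CE_0(r^2+a^2r^3)$. Substituting these back into~\eqref{e:gronwall} proves the bounds on $u=\E U_r$.

Finally, suppose that $\kappa<1$ and $D(2-\delta)>\gamma\delta(1-\delta)$. Then $j=\delta$ and $\kappa_*=\kappa<\kappa'_\delta$. Inequality~\eqref{e:uPsi} now gives $u-\Psi\le CE_0r$, and in particular $\Psi\ge-CE_0r$. By~\eqref{e:large},
\[
\big(e^{-(1-\kappa)r}\Psi\big)'+(\kappa'_\delta-\kappa)e^{-(1-\kappa)r}V\le CE_0\big(re^{-(1-\kappa)r}+e^{-(1-\kappa)r/2}\big).
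\]
Integrating over $[1,\infty)$ proves the last assertion.\qed

\section{Irregular supports: the proof of Proposition~\ref{p:sharp}}\label{s:sharp}

\subsection{The exponent inside the window}

In the example, the learned score holds the sampler on the bisector of two crossing lines. We first build a planar process for which the relative error bound holds in mean square. Taking a product of many copies then turns this into a pointwise bound.

\medskip
\emph{Step 1: The planar process.} Let $j$ be given by~\eqref{e:j}. Fix $\kappa_1\in(\kappa_*,\kappa)$ and $\tau_0\in(0,1)$, and define $\nu>0$ by
\[
1+\nu^2=\gamma(1-j)/\kappa_1.
\]
Let $L$ be a large parameter. We consider only times with $\tau=1-t\in[\tau_0,1]$, and the $O(\cdot)$ terms below are uniform in these times as $L\to\infty$.

Write $z=(x,y)\in\R^2$. Let $\varpi$ be the equal mixture of the centered Gaussian measures of variance $L^2$ on the two lines $x=\pm\nu y$. With $\tau'=(1+\nu^2)\tau(1+2\tau/L^2)$, its noised density satisfies
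\begin{equation}\label{e:wedge}
\log\varpi_\tau(z)=\mathrm{const}(\tau)-\frac{|z|^2}{2(L^2+2\tau)}-\frac{x^2+\nu^2y^2}{4\tau'}+\log\cosh\frac{\nu xy}{2\tau'}.
\end{equation}
Put $\bar x_t=L\tau^{\kappa_1/2}$ and $A_t=\bar x_t/(2\tau(1+\nu^2))$, and define
\[
f_t(z)=-(1-j)A_t\big(1,\nu\tanh(\nu A_ty)\big)-\Big(0,\frac{\dot A_t\,y}{\gamma A_t}\Big).
\]
Let $z_t=(x_t,y_t)$ solve $dz_t=\gamma f_t(z_t)\,dt+\sigma\,dB_t$, with first coordinate starting at $L$. Then $x_t=\bar x_t+\sigma B_t^1$, and $\psi_t=\nu A_ty_t$ solves
\[
d\psi_t=-\gamma(1-j)(\nu A_t)^2\tanh\psi_t\,dt+\sigma\nu A_t\,dB_t^2.
\]
This is a deterministic time change of a diffusion whose invariant density is proportional to $(\cosh\psi)^{-\gamma(1-j)/D}$. We start $\psi_0$ from that density, independently of $B$. Then $\psi_t$ has the same law for all $t$, and an integration by parts gives
\[
\E\tanh^2\psi_t=\frac D{D+\gamma(1-j)}.
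\]

\emph{Step 2: The error in mean square.} We have $A_t\asymp L$. In every $L^p$, we also have $x_t-\bar x_t=O(1)$ and $y_t=O(1/L)$. Let $s^\varpi$ be the score of $\varpi$. Differentiating~\eqref{e:wedge}, we find that in $L^2$
\begin{align*}
s^\varpi_\tau(z_t)&=A_t(-1,\nu\tanh\psi_t)+O(1),\\
f_t(z_t)&=(1-j)A_t(-1,-\nu\tanh\psi_t)+O(1).
\end{align*}
Hence, with both fields evaluated at $z_t$,
\[
\E|f_t-s_\tau^\varpi|^2-\delta^2\E|s_\tau^\varpi|^2=A_t^2\Big(j^2-\delta^2+\nu^2\frac{D((2-j)^2-\delta^2)}{D+\gamma(1-j)}\Big)+O(L).
\]
Since $j$ is a root of~\eqref{e:quadratic}, and $\kappa_*=\kappa_j=D(2-j)/j$, we have
\[
\gamma\big((2-j)^2-\delta^2\big)=2(2-j)\big(D+\gamma(1-j)\big),\qquad\delta^2-j^2=2j(1-j)-\frac{2j\kappa_*}\gamma.
\]
The coefficient of $A_t^2$ therefore equals
\[
\frac{2j}\gamma\big((1+\nu^2)\kappa_*-\gamma(1-j)\big)=2j(1-j)\Big(\frac{\kappa_*}{\kappa_1}-1\Big)<0.
\]
We can now fix $L$ so large that
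\begin{equation}\label{e:strict}
\sup_{t\le1-\tau_0}\big(\E|f_t-s_\tau^\varpi|^2-\delta^2\E|s_\tau^\varpi|^2\big)<0.
\end{equation}
Enlarging $L$, we also ensure that
\begin{equation}\label{e:sizes}
\E\dist(z_{1-\tau_0},\operatorname{supp}\varpi)^2\ge\frac{L^2\tau_0^{\kappa_1}}{2(1+\nu^2)},\qquad2+\frac14\E\int|z_0-z|^2\varpi(dz)\le L^2.
\end{equation}

\emph{Step 3: Products.} Let $d=2N$ and $\rho_0=\varpi^{\otimes N}$. Let $\mathbf f$ be the field that acts as $f$ on each pair of coordinates. Define $\hat s_\tau=\mathbf f_{1-\tau}$ at points where $\tau\ge\tau_0$ and $|\mathbf f_{1-\tau}-s_\tau|<\delta|s_\tau|$, and $\hat s_\tau=s_\tau$ elsewhere. Then~\eqref{e:error} holds with $a=0$.

Consider $N$ independent copies of $z_t$. By~\eqref{e:strict} and the law of large numbers in $C[0,1-\tau_0]$, with probability tending to $1$ as $N\to\infty$, the inequality $|\mathbf f-s|<\delta|s|$ holds along their joint path at all times up to $1-\tau_0$. Since $\mathbf f$ is Lipschitz in space, on this event the joint path coincides with the sampler that has the same initial point and Brownian motion. The law of large numbers and Fatou's lemma then give
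\[
\liminf_{N\to\infty}\frac1N\E\dist(\hat X_{1-\tau_0},\cM)^2\ge\frac{L^2\tau_0^{\kappa_1}}{2(1+\nu^2)}.
\]
On the other hand, \eqref{e:sizes} shows that the mean of $E_0$ over the initial point is at most $NL^2$. The assumed estimate, averaged over the initial point, now gives
\[
\tau_0^{\kappa_1}\le2(1+\nu^2)C_0\tau_0^{\kappa^\sharp}.
\]
Letting $\tau_0\to0$ gives $\kappa^\sharp\le\kappa_1$. Letting $\kappa_1\downarrow\kappa_*$ proves the first assertion.\qed

\subsection{The Cantor measure}

Here $\tilde\beta=\alpha<\sqrt\alpha$, and the scheme is
\[
\hat X_{k+1}=\alpha\hat X_k+(1-\alpha)\zeta(\tau_k,\hat X_k)+\sqrt{2(1-\alpha)\tau_k}\,\xi_{k+1}.
\]
We show that the iterates occasionally stall at the center of a gap.

Let $I=[z-3R,z+3R]$ be an interval of the Cantor construction, so that $(z-R,z+R)$ is a gap. The other intervals of its generation have the same mass, and their centers lie among the points $z+12Rl$ with $l\in\mathbb Z\setminus\{0\}$. Let $|x-z|\le R$ and $\tau\le R^2$. Points of $I$ are within $4R$ of $x$, while points of the $l$th interval are at distance at least $8R|l|$. So the $l$th interval has $\mu_{\tau,x}$-mass at most $e^{-12l^2R^2/\tau}$.

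This has two consequences. First, $\mu_{\tau,x}$ has variance at most $CR^2$, so $|\partial_x\zeta|\le CR^2/\tau$. Second, $\rho_0|_I$ is symmetric about $z$, so $|\zeta(\tau,z)-z|\le CRe^{-12R^2/\tau}\le C\sqrt\tau$. Therefore
\begin{equation}\label{e:stall}
|\zeta(\tau,x)-z|\le C\sqrt\tau\qquad\text{whenever }\tau\le R^2\text{ and }|x-z|\le\tau^{3/2}/R^2.
\end{equation}

Suppose that $n$ is large and $U_{n-1}\le C_2$, for a constant $C_2$ fixed below. Choose $I$ containing a point of $\cM$ nearest to $\hat X_{n-1}$, with $\sqrt{\tau_n}\le R<3\sqrt{\tau_n}$. For $k\ge n$, let
\[
\mathcal A_k=\{|\hat X_k-z|\le\tau_k^{3/2}/R^2\}.
\]
The conditional mean of $\hat X_n$ is within $C\sqrt{\tau_n}$ of $z$, so $\mathcal A_n$ has conditional probability at least $c$. On $\mathcal A_k$, the bound~\eqref{e:stall} puts the conditional mean of $\hat X_{k+1}$ within $C\sqrt{\tau_k}$ of $z$. Thus $\mathcal A_{k+1}$ has conditional probability at least $c\tau_{k+1}/R^2\ge c'\alpha^{k+1-n}$. On $\mathcal A_{n+J}$ with $J$ large, we have $d_{n+J}\ge R/2$. Multiplying the probabilities, we find that for large $J$
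\begin{equation}\label{e:cantor}
\P\big(d_{n+J}\ge\tfrac12\alpha^{-J/2}\sqrt{\tau_{n+J}}\ \big|\ \xi_1,\dots,\xi_{n-1}\big)\ge e^{-CJ^2}\quad\text{on }\{U_{n-1}\le C_2\}.
\end{equation}

By~\eqref{e:dissipate} and~\eqref{e:Up}, we have $\E h_n\le C(1+n)$. So almost surely $h_{i^2}\le\omega^{-i/2}$ for all large $i$. Restart the scheme at time $i^2$ and apply~\eqref{e:Up} with $p=1$. For a suitable $C_2$, whenever $h_{i^2}\le\omega^{-i/2}$ the event $\{U_{i^2+i}\le C_2\}$ has conditional probability at least $1/2$.

Now use~\eqref{e:cantor} with $n=i^2+i+1$ and $J=\lfloor c\sqrt{\log i}\rfloor$, where $c$ is small enough that $e^{-CJ^2}\ge1/i$. The event in~\eqref{e:cantor} is determined by time $(i+1)^2$. Its probability given the past at time $i^2$ is at least $1/(2i)$ for all large $i$. By L\'evy's conditional Borel--Cantelli lemma, it occurs for infinitely many $i$. Since $J\asymp\sqrt{\log(n+J)}$, this proves the second assertion.\qed

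\end{document}
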